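\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\tikzset{
 wv/.style={circle,draw,fill=white,inner sep=1.7pt},
 bv/.style={circle,draw,fill=black,inner sep=1.7pt},
 wire/.style={double,double distance=1.2pt},
 sw/.style={dashed,very thick},
 gad/.style={draw,fill=white,minimum height=5mm},
 every picture/.style={font=\scriptsize}}

\title{The Maker-Breaker domination game\\ on planar subcubic graphs}
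\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Maker-Breaker domination game, Dominator and Staller alternately claim the vertices of a graph, and Dominator wins if his vertices form a dominating set. Deciding the winner is known to be {\sc pspace}-complete on bipartite graphs, on split graphs and on graphs of bounded degree. We prove that it is {\sc pspace}-complete on connected planar bipartite graphs in which every vertex has degree $2$ or $3$. The degree condition is best possible, since the problem is polynomial on graphs of maximum degree $2$ and on cubic graphs.
\end{abstract}

\medskip\noindent
{\bf AMS Subj.\ Class:} 05C57, 05C69, 68Q17, 91A43

\section{Introduction}

Maker-Breaker games form the most studied family of positional games (see \cite{ES} for an early paper and \cite{HKSS} for a survey). Two players alternately claim the vertices of a hypergraph. Maker wins if she gets all the vertices of an edge, and Breaker wins otherwise. Schaefer \cite{Sch} proved that deciding the winner is {\sc pspace}-complete when the edges have size at most $11$. This bound on the rank was lowered to $6$ by Rahman and Watson \cite{RW}, to $5$ by Koepke \cite{Koe} and to $4$ by Galliot \cite{Gal}. Rank $3$ is polynomial \cite{GGS}.

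The \emph{Maker-Breaker domination game} was introduced by Duch\^ene, Gledel, Parreau and Renault \cite{DGPR}. It is played on the vertices of a graph $G$ by Dominator, who wants a dominating set, and Staller, who wants a whole closed neighborhood. The \emph{outcome} $o(G)$ is $\mathcal D$ if Dominator wins whoever starts, $\mathcal S$ if Staller does, and $\mathcal N$ if the first player wins. The main theorem of \cite{DGPR} states that computing the outcome is {\sc pspace}-complete on bipartite graphs, and the same holds for split graphs. The problem is polynomial on trees and cographs \cite{DGPR}. Bagan et al.\ \cite{BDGLP} showed that one can decide whether $o(G)=\mathcal D$ in polynomial time on outerplanar graphs, and that regular graphs of positive degree have outcome $\mathcal D$. Answering a question of theirs, Oijid \cite{Oij} proved {\sc pspace}-completeness on graphs of bounded degree, by way of hypergraphs of rank $12$ and maximum degree $5$. The hypergraphs of \cite{Gal} also have bounded degree.

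These results leave two questions:
\begin{itemize}
\item What is the smallest maximum degree for which the game is hard?
\item Is the game hard on planar graphs?
\end{itemize}
The reduction of \cite{DGPR} turns an edge of size $k$ into vertices of degree $k$, so it yields subcubic graphs only from the polynomial case of rank $3$. With a different construction, we answer both questions at once.

\begin{theorem}\label{thm:main}
Deciding whether $o(G)=\mathcal D$ is {\sc pspace}-complete on connected planar bipartite graphs $G$ in which every vertex has degree $2$ or $3$.
\end{theorem}

As in \cite{Oij,Koe,Gal}, Staller propagates a signal by threats that Dominator must answer, and a pairing argument punishes her if she plays ahead of the signal. The difficulty is that here every vertex carries its own winning set, so a move of Staller is often a threat for purely local reasons. We therefore use two kinds of answers. Some moves are refuted on the spot. For the others, Dominator stops the signal at its front, and the graph is built to withstand the move that he leaves unanswered.

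Section 2 contains the general tools. Section 3 builds the gadgets, the main one being a planar gate that amplifies a signal and tolerates one fault. The reduction is given in Section 4.

\section{Preliminaries}

We see the game as a Maker-Breaker game on the closed neighborhoods, with Staller as Maker, and we keep the names of the players on any hypergraph. A position is again a hypergraph: delete the edges that contain a vertex of Dominator, and remove the vertices of Staller from the other edges. A hypergraph is \emph{safe} if Dominator wins on it as second player. Thus $o(G)=\mathcal D$ if and only if the hypergraph of closed neighborhoods is safe. We use the standard facts that an extra move never harms a player and that vertices lying in no edge are irrelevant \cite{HKSS}.

\begin{lemma}\label{lem:part}
Let $H_1,\dots,H_k$ be safe hypergraphs on disjoint vertex sets. If every edge of $H$ contains an edge of some $H_i$, then $H$ is safe.
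\end{lemma}

\begin{proof}
Dominator answers each move in the hypergraph $H_i$ where it was played, and plays arbitrarily when this is not possible.
\end{proof}

Most often $H_i$ is a single edge of size two, which we call a \emph{pair} and write $(u,v)$. We use Lemma~\ref{lem:part} without further reference. The next notion is a game analogue of the autarkies used in satisfiability \cite{MS}.

\begin{definition}
A vertex $v$ of a hypergraph $H$ is \emph{refutable} if there is a set $W\ni v$ with the following property. In the hypergraph on $W$ whose edges are the nonempty sets $e\cap W$, $e\in E(H)$, if Staller takes $v$, then Dominator has a reply that leaves a safe position.
\end{definition}

\begin{lemma}\label{lem:refute}
If $H$ has no empty edge and is not safe, then Staller has a winning first move that is not refutable.
\end{lemma}

\begin{proof}
Let $H^*$ be a minimal family of edges of $H$ that is not safe. Staller has a winning first move $v$ in $H^*$ that lies in an edge of $H^*$, and this move also wins in $H$. Suppose that $v$ is refutable, with the set $W$. The edges of $H^*$ disjoint from $W$ form a proper subfamily, which is safe. After $v$ and the reply of Dominator in $W$, the position in $H^*$ is therefore safe, a contradiction.
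\end{proof}

Our graphs consist of \emph{main vertices} and \emph{connectors}. A connector is a copy of $K_{2,2}$, called a \emph{switch}, or of $K_{2,3}$, called a \emph{wire}. The two vertices of its first side are its \emph{twins} and have no other neighbor. The vertices of its second side are its \emph{ports}. A port has at most one neighbor outside the connector, and this neighbor is a main vertex. In a wire, one \emph{spare} port has no such neighbor. A connector can thus be drawn in the plane in place of an edge between two main vertices. A wire attached at one end only is \emph{loose}.

For such a graph $G$, let $\cH(G)$ be the hypergraph on the main vertices and the ports with the following edges: the set $N[v]$ for each main vertex $v$, and the set of ports of each connector. The use of twins comes from the reduction of \cite{DGPR}.

\begin{lemma}\label{lem:twins}
We have $o(G)=\mathcal D$ if and only if $\cH(G)$ is safe.
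\end{lemma}

\begin{proof}
Every closed neighborhood of $G$ contains an edge of $\cH(G)$ or a pair of twins, which proves one direction. Conversely, let Staller follow a winning strategy in $\cH(G)$, and take a twin whenever Dominator takes the other one. If she fills a set $N[v]$, she wins. If she gets all the ports of a connector, she already owns one of its twins or takes one at her next move, and she wins too.
\end{proof}

From now on the game is played on $\cH(G)$. The name of a wire also denotes its port next to the main vertex under discussion. A \emph{gadget} is a set of main vertices together with some \emph{inner} wires.

\paragraph{Conventions for Dominator.}
A gadget is \emph{safe with} a set $S$ of outer wires if its edges form a safe hypergraph once all the outer ports not in $S$ are removed from them. It is safe with $S$ \emph{after $v$} if this holds when Staller already owns $v$ and is to move again. To combine gadgets, we let each wire be \emph{taken} by at most one of its ends. That end may use its port, and the two other ports are paired. If nobody takes a wire, two of its ports are paired. A wire is \emph{hit} if Staller owns one of its ports. Then nobody takes it, and its two other ports are paired. The ports of an untouched switch are also paired. All these pairs are left implicit.

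\paragraph{Conventions for Staller.}
If the position has an edge $\{u,v\}$, Staller can \emph{force} $u$: she takes it and Dominator must take $v$. Once she has forced one attached port of a wire, she forces the other one, the reply being the spare port. The wire is then \emph{lit}. Statements about lighting wires assume that the gadget and its unlit wires are untouched. They mean that Staller does so and keeps the move, unless she wins before.

\section{Gadgets}

All the gadgets are built from \emph{squares}. A square is a $4$-cycle $xzya$ of main vertices. To \emph{close} it is to use the pairs $(x,y)$ and $(z,a)$. If Dominator owns $x$ or $y$ and Staller owns at most one vertex of the square, closing it means pairing two unclaimed vertices of the square. In both cases, the four closed neighborhoods are covered.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
\draw[wire] (0,1.4)--(0,2) node[above]{input};
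\draw[wire] (0,-1.4)--(0,-2) node[below]{output};
\draw[wire] (-.7,0)--(-1.4,0) node[below]{left};
\draw[wire] (.7,0)--(1.4,0) node[below]{right};
\draw (0,1.4)--(0,.7)--(-.7,0)--(0,-.7)--(.7,0)--(0,.7) (0,-.7)--(0,-1.4);
\node[wv,label=right:$c$] at (0,1.4){}; \node[wv,label=right:$d$] at (0,-1.4){};
\node[bv,label=right:$x$] at (0,.7){}; \node[bv,label=right:$y$] at (0,-.7){};
\node[wv,label=above:$z$] at (-.7,0){}; \node[wv,label=above:$a$] at (.7,0){};
\end{scope}
\begin{scope}[shift={(4.8,.8)}]
\draw[wire] (-1.4,0)--(-2.1,0) node[above]{$m$};
\draw[wire] (0,.7)--(0,1.3) node[above]{$e$};
\draw[wire] (2.7,0)--(3.4,0) node[above]{$t$};
\draw[wire] (2,-2.4)--(2,-3) node[below]{$o$};
\draw[wire] (0,-1.7)--(-.8,-1.7) node[left]{$f$};
\draw[wire] (0,-.7)--(0,-1.7);
\draw (-1.4,0)--(-.7,0)--(0,.7)--(.7,0)--(0,-.7)--(-.7,0) (.7,0)--(2.7,0)--(2.7,-1.7);
\draw (0,-1.7)--(1.3,-1.7)--(2,-1)--(2.7,-1.7)--(2,-2.4)--(1.3,-1.7);
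\node[wv,label=above:$c$] at (-1.4,0){}; \node[bv,label=above:$x$] at (-.7,0){};
\node[wv,label=right:$z$] at (0,.7){}; \node[bv,label=above:$y$] at (.7,0){};
\node[wv,label=right:$a$] at (0,-.7){}; \node[wv,label=above:$b$] at (2.7,0){};
\node[wv,label=below:$c'$] at (0,-1.7){}; \node[bv,label=below:$x'$] at (1.3,-1.7){};
\node[wv,label=above:$z'$] at (2,-1){}; \node[bv,label=right:$y'$] at (2.7,-1.7){};
\node[wv,label=right:$a'$] at (2,-2.4){};
\end{scope}
\begin{scope}[shift={(11,-.3)}]
\draw[sw] (0,1.4)--(-1.5,1.4) node[above]{$p'$};
\node[above] at (-.3,1.4){$p$};
\draw[sw] (.7,0)--(2,0) node[below]{$r'$};
\node[below] at (1,-.08){$r$};
\draw[wire] (-.7,0)--(-1.5,0) node[below]{$t$};
\draw (0,1.4)--(0,.7)--(-.7,0)--(0,-.7)--(.7,0)--(0,.7);
\node[wv,label=right:$c$] at (0,1.4){};
\node[bv,label=right:$x$] at (0,.7){}; \node[bv,label=below:$y$] at (0,-.7){};
\node[wv,label=above:$a$] at (-.7,0){}; \node[wv,label=above:$z$] at (.7,0){};
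\end{scope}
\end{tikzpicture}
\caption{A cross, a doubler and an option. Double lines are wires and dashed lines are switches.}
\label{fig:small}
\end{figure}

We first record the two safe hypergraphs that we need besides pairs. Let $\cA(z,a,y,e,o)$ have the edges $\{z,a\}$, $\{z,y,e\}$ and $\{a,y,o\}$. For $k\ge1$, let $\cB_k$ have the edges
\begin{gather*}
\{p,z_1,a_1\},\quad \{z_1,y_1\},\quad \{a_1,y_1,x_2\},\quad \{x_{k+1},a_k,q\},\\
\{x_i,a_{i-1},z_i,a_i\},\quad \{y_i,z_i,a_i\},\quad \{z_i,x_i,y_i\},\quad \{a_i,x_i,y_i,x_{i+1}\}\qquad(2\le i\le k).
\end{gather*}
It describes a path of $k$ squares in which Staller owns $x_1$. We call $p$ its \emph{head}. The edge containing $q$ only serves the induction. We write $\cB(p,z_1,a_1,y_1,x_2)$ for the first three edges.

\begin{lemma}\label{lem:AB}
The hypergraphs $\cA$ and $\cB_k$ are safe.
\end{lemma}

\begin{proof}
In $\cA$, Dominator answers $z$ by $a$ and pairs $(y,e)$, and symmetrically for $a$. He answers $y$ by $z$ and pairs $(a,o)$. He answers $e$ or $o$ by $y$ and pairs $(z,a)$.

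For $\cB_k$, we use induction on $k$ and consider the first move of Staller.
\begin{itemize}
\item $p$ or $y_1$. He takes $z_1$ and pairs $(a_i,x_{i+1})$ for $i\ge1$ and $(y_i,z_i)$ for $i\ge2$.
\item $z_1$ or $a_1$. He takes $y_1$, pairs $p$ with the other one of $z_1,a_1$, closes the later squares and pairs $(x_{k+1},q)$.
\item $x_i$ with $2\le i\le k$. He takes $y_{i-1}$ and uses $\cB_{k-i+1}$ with head $a_{i-1}$ on the squares $i,\dots,k$. If $i=2$, he pairs $(p,z_1)$. If $i>2$, he uses $\cB_{i-2}$ on the first $i-2$ squares, with $z_{i-1}$ in the role of $q$.
\item $y_i$, $z_i$ or $a_i$ with $i\ge2$. He takes $x_i$, closes the squares $i,\dots,k$ and pairs $(x_{k+1},q)$. The remaining edges belong to $\cB_{i-1}$.
\item $x_{k+1}$ or $q$. He takes $a_k$ and pairs $(y_k,z_k)$. The remaining edges, if any, belong to $\cB_{k-1}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Crosses and rows}

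A \emph{cross} is a square with two more main vertices, $c$ adjacent to $x$ and $d$ adjacent to $y$. It has an \emph{input} wire at $c$, an \emph{output} wire at $d$, and two \emph{side} wires, \emph{left} at $z$ and \emph{right} at $a$ (Figure~\ref{fig:small}).

\begin{lemma}\label{lem:cross}
A cross has the following properties.
\begin{enumerate}[(a)]
\item It is safe with any two of its wires.
\item The vertices $c,d,z,a$ are refutable. After $x$ or $y$, it is safe with its four wires.
\item If the input and a side wire are lit, Staller can light the two other wires. If both side wires are lit, she can light the output.
\item If the input is lit, she can make Dominator take one of $z,a,d$, and then light the wires at the two others.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Pair two of $c,d,z,a$ with their ports. The two others can be matched to $x$ and $y$ along edges of the graph.

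(b) Dominator answers $c$, $z$ or $a$ by $x$ and pairs $(y,d)$. He answers $d$ by $y$ and pairs $(x,c)$. After $x$ or $y$, he pairs $c$ and $d$ with their ports, and uses $\cA$ on $z$, $a$, the other one of $x,y$ and the two side ports.

(c) In the first case, she forces $x$, $y$ and the two remaining ports. In the second case, she takes $y$, which leaves the edges $\{x,z\}$ and $\{x,a\}$. Dominator must take one of $x,z,a$, and she forces the output.

(d) She forces $x$ and takes $y$. This leaves the edge $\{z,a,d\}$ and three edges of size two, which join $z$, $a$ and $d$ to their ports. If Dominator takes none of $z,a,d$, two of the small edges survive, say at $u$ and $u'$. She then forces $u$ and takes $u'$ with a double threat. So he takes one of $z,a,d$, and she forces the ports at the two others.
\end{proof}

A \emph{row} of length $k$ consists of crosses $1,\dots,k$, where the right wire of each cross is the left wire of the next one. It has $k$ inputs, $k$ outputs and two \emph{ends}.

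\begin{lemma}\label{lem:row}
A row has the following properties.
\begin{enumerate}[(a)]
\item It is safe with its inputs and any one end.
\item It is safe with its outputs and any one of its inputs or ends.
\item After a move on $x$ or $y$ in cross $j$, it is safe with its inputs, its ends and output $j$. If instead one wire of cross $j$ is hit or unavailable, it is safe with the same wires, except that one.
\item If the inputs are lit, Staller can light all but at most one of the outputs and ends.
\item If all but at most one of the inputs and ends are lit, she can light the outputs. If the inputs and one end are lit, she can also light the other end.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), each cross takes its input and its side wire in the direction of the chosen end. The same works in (b) for an end, with outputs in place of inputs. For input $j$ in (b), cross $j$ takes its input and its output, and each other cross takes its output and its side wire pointing towards $j$. For (c), cross $j$ takes all its available wires, and each other cross takes its input and its side wire pointing away from $j$.

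For (d), Staller applies Lemma~\ref{lem:cross}(d) to the crosses from left to right, as long as Dominator answers $a$. If he always does, she misses only the right end. If he answers $z$ or $d$ in cross $j$, she lights its right wire, and then everything further right by Lemma~\ref{lem:cross}(c). In that case she misses at most the left end (answer $z$) or output $j$ (answer $d$).

For (e), she applies Lemma~\ref{lem:cross}(c) starting from a lit end. If input $j$ is not lit, she does so from both ends until she reaches cross $j$.
\end{proof}

\subsection{Doublers and combs}

A \emph{block} consists of two squares $xzya$ and $x'z'y'a'$, a main vertex $b$ adjacent to $y$ and $y'$, and a link from $a$ to $x'$. In a \emph{tight} block, the link is the edge $ax'$. In a \emph{spaced} block, it is an inner wire from $a$ to a new main vertex $c'$ adjacent to $x'$. Its ports at $a$ and $c'$ are denoted by $w$ and $w'$.

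\begin{lemma}\label{lem:block}
A block is safe with no outer wire.
\end{lemma}

\begin{proof}
Dominator plays according to the table. The last line only concerns spaced blocks.
\begin{center}\small
\begin{tabular}{|c|c|l|c|c|}
\hline
Staller & Dominator & In both cases & Tight & Spaced\\ \hline\hline
$x,z,a,b$ & $y$ & close both squares & & $(c',w')$\\
$x',z',a'$ & $y'$ & close both squares & & $(c',w')$\\
$y'$ & $x'$ & $(z',a'),(b,y),(x,z)$ & & $(a,w)$\\
$y$ & $y'$ & & $\cB(b,z,a,x,x'),(z',a')$ & $\cB(b,z,a,x,w),(c',x')$\\
$c'$ or a port & $x'$ & & & $(y',b),(x,y),(z,a)$\\ \hline
\end{tabular}
\end{center}
In each line, all the remaining edges are covered.
\end{proof}

A \emph{doubler} is a spaced block with a further main vertex $c$ adjacent to $x$. It has three inputs, $m$ at $c$, $e$ at $z$ and $f$ at $c'$, and two outputs, $t$ at $b$ and $o$ at $a'$ (Figure~\ref{fig:small}).

\begin{lemma}\label{lem:doubler}
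A doubler has the following properties.
\begin{enumerate}[(a)]
\item It is safe with its two outputs. It is also safe with $m$ alone.
\item The vertices $c,z,a,b,c',z',a'$ are refutable. After any other of its vertices, it is safe with its five wires.
\item If the inputs are lit, Staller can light the outputs.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With the outputs, use the pairs $(c,x)$, $(y,z)$, $(a,w)$, $(c',x')$, $(y',z')$, $(a',o)$ and $(b,t)$. With $m$, pair $(c,m)$ and apply Lemma~\ref{lem:block}.

(b) Dominator answers $c$, $z$ or $a$ by $x$, pairs $(y,b)$ and $(c',w')$, and closes the second square. He answers $b$, $z'$ or $a'$ by $y'$ and pairs $(c',x')$. He answers $c'$ by $x'$ and pairs $(y',b)$. In the last two cases, he also pairs $(c,x)$, $(y,z)$ and $(a,w)$. No outer port is used, so these seven vertices are refutable. After another vertex, he pairs $(c,m)$ and uses the following.
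\begin{center}\small
\begin{tabular}{|c|l|}
\hline
Staller & Covering\\ \hline\hline
$x$ & $\cA(z,a,y,e,w)$, $(b,t)$, $(c',f)$, close the second square\\
$y$ & $\cA(z,a,x,e,w)$, $(b,t)$, $(c',f)$, close the second square\\
an inner port & $(b,t)$, $(c',f)$, close both squares\\
$x'$ & $\cB(c',z',a',y',o)$, $(w',f)$, $(b,t)$, close the first square\\
$y'$ & $\cB(b,z',a',x',o)$, $(y,t)$, $(c',f)$, $\cA(z,a,x,e,w)$\\ \hline
\end{tabular}
\end{center}

(c) She forces $x,y,w,w',x',y'$ in this order, and then both outputs.
\end{proof}

A \emph{comb} with $k$ teeth (upper part of Figure~\ref{fig:gate}) has squares $S_i=x_iz_iy_ia_i$ for $0\le i\le 2k$, and main vertices $c_0,c,b_1,\dots,b_k$. The other edges between main vertices are
\[
c_0x_0,\quad y_0c,\quad cx_1,\quad a_ix_{i+1}\ (1\le i<2k),\quad b_jy_{2j-1},\ b_jy_{2j}\ (1\le j\le k).
\]
Thus $S_{2j-1}$, $S_{2j}$ and $b_j$ form a tight block. The comb has three \emph{inputs}, two at $c_0$ and one at $z_0$. Its \emph{outputs} are the \emph{bypass} $\ell$ at $a_0$, the \emph{teeth} $t_j$ at $b_j$, and the \emph{tail} $o$ at $a_{2k}$. The vertex $c$ may also be adjacent to a port of a switch, called the \emph{key}. An \emph{open} comb is obtained by deleting the \emph{entrance}, which consists of $c_0$, $S_0$, the inputs and the bypass.

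\begin{lemma}\label{lem:comb}
A comb, open or not, has the following properties.
\begin{enumerate}[(a)]
\item It is safe with its outputs. If the inputs are lit and Staller owns the key (when they exist), she can light the outputs.
\item If it is not open, it is safe with any one input, the teeth and the tail. After $x_0$, it is safe with its three inputs, the teeth and the tail.
\item If it is not open, it is safe with its three inputs alone. If Dominator owns the key, it is safe with the bypass alone, and with no wire if it is open.
\item Let Staller take a vertex other than $x_0$, and other than $x_1$ if the comb is open. Then Dominator has a reply in the comb after which it is safe with all its outputs but one.
\item If it is open, Staller owns $x_1$ and Dominator owns the key, then it is safe with its outputs.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use the set $\Pi$ of the pairs
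\[
(c_0,x_0),\ (a_0,\ell),\ (c,x_1),\ (y_i,z_i),\ (a_i,x_{i+1})\text{ for }1\le i<2k,\ (a_{2k},o),\ (b_j,t_j),
\]
leaving out those of the entrance if the comb is open. Staller forces $x_0,y_0,x_1,y_1,\dots,x_{2k},y_{2k}$, and then the outputs.

(b) Change $\Pi$ on the entrance only. Pair $c_0$ with an input and close $S_0$, or use $(c_0,x_0)$, $(z_0,e)$ and $(y_0,a_0)$, where $e$ is the input at $z_0$. After $x_0$, pair the two input ports at $c_0$ with each other and use $\cB(c_0,a_0,z_0,y_0,e)$.

(c) The blocks are safe by Lemma~\ref{lem:block}. With the inputs, pair $c_0$ and $z_0$ with input ports and use $(x_0,a_0)$ and $(y_0,c)$. With the key, $N[c]$ is already covered, and we use $\Pi$ on the entrance.

(d) In each case below, Dominator keeps the pairs of $\Pi$ for the edges that are not otherwise covered.
\begin{itemize}
\item $c_0$, $y_0$, $z_0$ or $a_0$. He takes $x_0$ and closes $S_0$. The bypass is not used.
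\item $y_i$, $z_i$ or $a_i$ with $i\ge1$. He takes $x_i$ and closes $S_i,\dots,S_{2k}$. The tail is not used. The move $c$ is treated in the same way with $i=1$.
\item $b_j$. He takes $y_{2j}$. The tooth $t_j$ is not used.
\item $x_i$ with $i\ge2$. He takes $y_{i-1}$ and uses $\cB_{2k-i+1}$ with head $a_{i-1}$ on $S_i,\dots,S_{2k}$ and $o$. The tooth at the vertex $b_j$ adjacent to $y_{i-1}$ is not used.
\item $x_1$. He takes $y_0$ and uses $\cB_{2k}$ with head $c$. The bypass is not used.
\end{itemize}

(e) Use $\cB_{2k}$ with head $c$, and the pairs $(b_j,t_j)$.
\end{proof}

\subsection{Gates and selectors}

A \emph{gate} with $k$ outputs is made of the following parts (Figure~\ref{fig:gate}).
\begin{itemize}
\item A comb with $2k$ teeth. Its inputs and its key are those of the gate, and the gate is \emph{open} if the comb is.
\item A row of length $2k$, whose inputs are the teeth and whose right end is the tail. Its outputs are denoted by $h_1,\dots,h_{2k}$.
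\item A main vertex $s$, attached to the bypass, to the left end of the row and to a wire $g_0$.
\item \emph{Units} $1,\dots,k$, each made of a cross and a doubler. In unit $j$, the cross has left wire $g_{j-1}$ and input $h_{2j-1}$. Its right wire and its output are the inputs $m$ and $f$ of the doubler, whose input $e$ is $h_{2j}$. The output $t$ of the doubler is $g_j$, and its output $o$ is the $j$th output of the gate. The wire $g_k$ is loose.
\end{itemize}
A gate is planar. Its inputs, its key and its outputs appear in this order around the outer face.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[wire] (-.7,0)--(-1.1,1.2) (-.7,0)--(-.3,1.2) (.6,.6)--(.6,1.2);
\node at (-.2,1.45){inputs};
\draw[sw] (2,0)--(2,1.2) node[above]{key};
\draw[wire] (.6,-.6)--node[left]{$\ell$}(.6,-2.6);
\draw[wire] (.6,-2.6)--(4,-2.6);
\draw[wire] (.6,-2.6)--(.6,-3.8)--node[above]{$g_0$}(4.5,-3.8);
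\draw[wire] (8.8,0)--(9.7,0)--node[right]{$o$}(9.7,-2.6)--(8,-2.6);
\draw[wire] (4.5,-1.7)--(4.5,-3.8) (7.9,-1.7)--(7.9,-3.8);
\node[right] at (4.5,-2.1){$t_1$}; \node[right] at (7.9,-2.1){$t_2$};
\node[right] at (4.5,-3.2){$h_1$}; \node[right] at (7.9,-3.2){$h_2$};
\draw[wire] (4.5,-3.8)--node[above]{$m$}(7.9,-3.8);
\draw[wire] (4.5,-3.8)--(4.5,-4.6)--node[above]{$f$}(7.4,-4.6)--(7.4,-3.8);
\draw[wire] (7.9,-3.8)--(9.7,-3.8) node[above]{$g_1$};
\draw[wire] (8.3,-3.8)--(8.3,-4.7) node[right]{output};
\node[gad,minimum width=5.6cm] at (6.2,-2.6){row};
\node[gad] at (4.5,-3.8){cross};
\node[gad,minimum width=1.8cm] at (7.9,-3.8){doubler};
\draw (-.7,0)--(0,0)--(.6,.6)--(1.2,0)--(.6,-.6)--(0,0) (1.2,0)--(8.8,0);
\draw (3.7,-.9)--(4.5,-1.7)--(5.4,-.9) (7.1,-.9)--(7.9,-1.7)--(8.8,-.9);
\foreach \X/\i in {2.8/1,4.5/2,6.2/3,7.9/4}{
 \draw (\X,0)--(\X,-.9)--(\X+.9,-.9)--(\X+.9,0);
 \node[bv,label=above:$x_{\i}$] at (\X,0){};
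 \node[wv,label=above:$a_{\i}$] at (\X+.9,0){};
 \node[wv,label=below:$z_{\i}$] at (\X,-.9){};
 \node[bv,label=below:$y_{\i}$] at (\X+.9,-.9){};}
\node[wv,label=below:$c_0$] at (-.7,0){}; \node[bv,label=below:$x_0$] at (0,0){};
\node[wv,label=right:$z_0$] at (.6,.6){}; \node[wv,label=right:$a_0$] at (.6,-.6){};
\node[bv,label=below:$y_0$] at (1.2,0){}; \node[wv,label=below:$c$] at (2,0){};
\node[wv,label=left:$b_1$] at (4.5,-1.7){}; \node[wv,label=left:$b_2$] at (7.9,-1.7){};
\node[wv,label=left:$s$] at (.6,-2.6){};
\end{tikzpicture}
\caption{A gate with one output. For more outputs, the comb, the row and the sequence of units are extended to the right.}
\label{fig:gate}
\end{figure}

\begin{proposition}\label{prop:gate}
A gate has the following properties.
\begin{enumerate}[(a)]
\item If the inputs are lit and Staller owns the key (when they exist), she can light the outputs.
\item It is safe with its outputs. If it is open, this still holds when Staller owns $x_1$ and Dominator owns the key.
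\item It is safe with any one input. If Dominator owns the key, it is safe with no wire.
\item Let $v$ be a vertex of the gate that is not refutable. If the gate is not open, it is safe after $v$ with its three inputs and one output. If it is open, $v\ne x_1$ and Dominator owns the key, it is safe after $v$ with one output.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (a) follows from Lemmas~\ref{lem:comb}(a), \ref{lem:row}(e), \ref{lem:cross}(c) and \ref{lem:doubler}(c). The wire $g_0$ is forced once the other wires at $s$ are lit.

Unit $j$ is safe with the two outputs of its doubler, since the cross can take the two wires that join it to the doubler. It is also safe with $g_{j-1}$ alone or with $h_{2j-1}$ alone: the cross takes this wire and $f$, and the doubler takes $m$. The vertex $s$ is safe with any one of its wires.

For (b), the comb takes its outputs (Lemma~\ref{lem:comb}(a,e)), the row takes its outputs and its left end, $s$ takes $g_0$, and each doubler takes its outputs.

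Let $R$ be the gate without its comb. We claim that
\begin{equation}\label{eq:R}
R\text{ is safe with any one output of the comb.}
\end{equation}
If this output is the bypass, $s$ takes it, and the row takes its own outputs and its left end. Otherwise, the row takes it together with its own outputs, and $s$ takes the left end. In both cases unit $j$ takes $g_{j-1}$, for all $j$. This proves \eqref{eq:R}, and (c) follows by Lemma~\ref{lem:comb}(b,c).

We now prove (d). By \eqref{eq:R} and Lemma~\ref{lem:comb}(d), the vertices of the comb are refutable, except $x_0$, and $x_1$ in an open gate; the set $W$ is the whole gate. The case $v=x_0$ follows from \eqref{eq:R} and Lemma~\ref{lem:comb}(b). The vertex $s$ is refutable, with $W$ made of $s$ and one adjacent port.

For every other $v$, the comb is safe without its outputs by Lemma~\ref{lem:comb}(c). By default, the row takes the teeth and the tail, $s$ takes the left end, and unit $j$ takes $h_{2j-1}$. This settles the case where $v$ hits the bypass or some $g_j$. Two cases remain.
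\begin{itemize}
\item The vertex $v$ lies in cross $i$ of the row or hits one of its wires. By Lemma~\ref{lem:row}(c), the row needs in addition only its left end and $h_i$. Then $s$ takes $g_0$. At most one unit loses its default wire, and it takes its two outputs instead.
\item The vertex $v$ lies in unit $j$. If it lies in the doubler, the cross takes $g_{j-1}$ and $h_{2j-1}$, and the doubler takes its five wires. If it lies in the cross or hits $m$ or $f$, the cross takes its wires that are not hit, and the doubler takes its outputs.
\end{itemize}
In both cases, at most one output of the gate is used.
\end{proof}

Our last gadget lets Dominator choose a truth value while the signal goes through. A \emph{selector} (Figure~\ref{fig:global}) begins with a gate with seven outputs, which are the inputs of an \emph{upper row}. The left end, the seven outputs and the right end of this row are split, in this order, into three groups of three wires. These groups are the inputs of a \emph{left gate}, of a \emph{lower row} of length $3$, and of a \emph{right gate}. The innermost output of each of these two gates is an end of the lower row. Their other outputs, in any number, are the left and right \emph{literal wires}. The inputs of the selector are those of its first gate, and its outputs are those of the lower row. Its gates have no key and are not open.

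\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \X in {0,.4,.8}{\draw[wire] (\X,.9)--(\X,-3);}
\draw[wire] (-.8,0)--(-.8,-1.9)--(-2.5,-1.9);
\draw[sw] (-2.5,0)--(-1,0);
\draw[wire] (-2.5,0)--(-3.8,.5);
\draw[sw] (-2.5,0)--(-3.8,-.4);
\draw[wire] (-2.5,-1.9)--(-3.8,-1.3) (-2.5,-1.9)--(-3.8,-2.5) (-2.5,-1.9)--(-3.4,-1.9);
\node[gad,minimum width=2.3cm] at (0,0){$\Gamma_i$};
\node[gad] at (-2.5,0){$O_i$}; \node[gad] at (-2.5,-1.9){$Q_i$};
\node[wv,label=left:$\tau_{X_i}$] at (-3.8,.5){};
\node[wv,label=left:$\tau_{\neg X_i}$] at (-3.8,-.4){};
\node[wv,label=left:$\tau_{Y_i}$] at (-3.8,-1.3){};
\node[wv,label=left:$\tau_{\neg Y_i}$] at (-3.8,-2.5){};
\begin{scope}[shift={(6,.3)}]
\foreach \X in {-.4,0,.4}{\draw[wire] (\X,.7)--(\X,-3.7);}
\foreach \s in {-1,1}{
 \draw[wire] (\s*.8,0)--(\s*.8,-2) (\s*1.2,0)--(\s*1.2,-2);
 \draw[wire] (\s*1.3,-1)--(\s*1.9,-1)--(\s*1.9,-2);
 \draw[wire] (\s*1.1,-2)--(\s*1.1,-3)--(0,-3);
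 \draw[wire] (\s*1.6,-2)--(\s*1.6,-3)--(\s*3,-3);
 \draw[wire] (\s*2,-2)--(\s*2,-2.65)--(\s*3,-2.65);
 \node at (\s*2.4,-3.35){literal wires};}
\node[gad,minimum width=3cm] at (0,0){gate};
\node[gad,minimum width=3cm] at (0,-1){upper row};
\node[gad,minimum width=1.65cm] at (-1.47,-2){left gate};
\node[gad,minimum width=1.65cm] at (1.47,-2){right gate};
\node[gad] at (0,-3){lower row};
\end{scope}
\end{tikzpicture}
\caption{A stage of the reduction (left) and a selector (right).}
\label{fig:global}
\end{figure}

\begin{proposition}\label{prop:sel}
A selector has the following properties.
\begin{enumerate}[(a)]
\item If the inputs are lit, Staller can light the outputs and all the literal wires of at least one side.
\item It is safe with its outputs and the literal wires of either side.
\item It is safe with any one input.
\item After a vertex that is not refutable, it is safe with its three inputs and one wire that is an output or a literal wire.
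\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:row} and Proposition~\ref{prop:gate} throughout.

(a) Staller lights at least eight of the nine wires that leave the upper row. So either the three inputs of the lower row and those of one side gate are lit, or two inputs of the lower row and those of both side gates are. She lights the outputs of that gate or of these gates, and then those of the lower row.

(b) By symmetry, consider the right side. The first gate and the right gate take their outputs. The upper row takes its outputs and its right end, and the left gate takes the left end of this row. The lower row takes its outputs and its left end.

(c) The first gate takes the given input. Each row takes its inputs and its right end, and each side gate takes one of its remaining inputs.

(d) Let $v$ be the vertex. We modify the distribution of (c).
\begin{itemize}
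\item If $v$ lies in the first gate, this gate takes its inputs and one output. In this case, and also if $v$ lies in the upper row or hits one of its wires, the upper row needs only its available inputs, its ends and one output. Each side gate keeps an input. The lower row keeps its ends and loses at most one input, so it needs at most one output.
\item If $v$ lies in a side gate, say the left one, this gate takes its three inputs and one output. None of these wires is taken by another part in (c).
\item If $v$ lies in the lower row or hits one of its ends, this row takes its inputs, its available ends and one output.\qedhere
\end{itemize}
\end{proof}

\section{Complexity}

We reduce from the problem of deciding whether a formula
\[
\Psi=\forall X_1\exists Y_1\cdots\forall X_n\exists Y_n\ F
\]
is true, where $F$ is in 3-CNF. This problem is {\sc pspace}-complete \cite{SM}. Staller will choose the $X_i$ and Dominator the $Y_i$.

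\subsection{A planar formula}

We use the crossover of Lichtenstein \cite{Lic}. It is a fixed CNF formula with clauses of size at most $3$, whose incidence graph is planar with four variables $A,B,A',B'$ in this order on the outer face. An assignment of these four variables extends to a satisfying one if and only if $A=A'$ and $B=B'$. The next lemma is a version with inputs of the planar formulas with separated signs of \cite{Lic,dBK}.

\begin{lemma}\label{lem:planar}
One can compute in polynomial time a CNF formula $F^*$, with an input variable $I_\lambda$ for each of the $4n$ literals $\lambda$ of $\Psi$ and further variables $V_1,\dots,V_N$, such that the following holds.
\begin{enumerate}[(i)]
\item Each $I_\lambda$ occurs in exactly one clause, of the form $\neg I_\lambda\vee V_j$. Every other clause has at most three literals, all positive or all negative.
\item The incidence graph of $F^*$ is drawn in the plane together with a simple curve that meets it exactly at the variables, in the order $I_{X_1},I_{\neg X_1},I_{Y_1},I_{\neg Y_1},\dots,I_{\neg Y_n},V_1,\dots,V_N$. The curve splits the plane into two sides. The all-negative clauses lie on the right side and the other clauses on the left side.
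\item Let $\alpha$ be an assignment of the $X_i$ and $Y_i$, and give each $I_\lambda$ the value of $\lambda$ under $\alpha$. Then $F^*$ is satisfiable if and only if $\alpha$ satisfies $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula $F\wedge\bigwedge_\lambda(\neg I_\lambda\vee\lambda)$ satisfies (iii). Draw its incidence graph in the upper half-plane, with the $I_\lambda$ in order on the horizontal axis, the clause of each $I_\lambda$ just above it, and all the other vertices and crossings higher. Replace each crossing by a crossover, linked to its neighbors by equalities written as clauses of size two. Then replace each variable with more than three occurrences by a cycle of implications between copies, one for each occurrence. The drawing is now plane and (iii) still holds. Each variable has at most three edges, so its positive edges are consecutive around it.

Let the curve come from infinity along the axis, turn back beyond the drawing, visit the non-input variables by decreasing abscissa, and leave to infinity. We may assume that it avoids the clauses and the edges at the input variables. Call \emph{left} the side that contains these edges. In a small disk around each non-input variable, twist the curve so that positive edges leave the variable on the left and negative edges on the right. The curve crosses the edges polynomially many times.

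Consider an edge from a literal $\ell_0$ to a clause $C$ that is crossed $k$ times. Put a new variable at each crossing. Let $\ell_j$ be the positive literal of the $j$th one if the edge continues towards $C$ on the left, and its negative literal otherwise. Add the clause $\ell_{j-1}\vee\neg\ell_j$ on the $j$th segment of the edge for $1\le j\le k$, and replace $\ell_0$ by $\ell_k$ in $C$. This preserves (iii). Since the edge changes sides at each crossing, every occurrence of a non-input variable is now positive on the left and negative on the right.
\end{proof}

\subsection{The reduction}

An \emph{option} (Figure~\ref{fig:small}) is a square with a main vertex $c$ adjacent to $x$. It has a switch $\{p,p'\}$ with $p$ adjacent to $c$, a switch $\{r,r'\}$ with $r$ adjacent to $z$, and a wire $t$ at $a$. It is safe with $t$, by the pairs $(c,x)$, $(y,z)$ and $(a,t)$. Its vertices $c,y,z,a$ are refutable, since Dominator can answer $x$ and close the square.

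We build a graph $G$ as follows (Figure~\ref{fig:global}).
\begin{itemize}
\item Along the curve of Lemma~\ref{lem:planar}, we place gates $\Gamma_1,\dots,\Gamma_n$ with four outputs each, and then one selector for each of $V_1,\dots,V_N$. The last three outputs of each of these gadgets are the inputs of the next one. The gate $\Gamma_1$ is open, and the outputs of the last selector are loose.
\item Each clause of $F^*$ becomes a main vertex, called a \emph{terminal}. For each occurrence of $V_j$ in the clause, the terminal receives a literal wire of the selector of $V_j$, a left one for a positive occurrence and a right one otherwise. If the clause contains only one of the $V_j$, it receives two such wires instead of one. The terminal of the clause containing $I_\lambda$ is denoted by $\tau_\lambda$.
\item For each $i$, we add an option $O_i$. Its port $r'$ is the key of $\Gamma_i$, its port $p'$ is adjacent to $\tau_{\neg X_i}$, and its wire $t$ goes to $\tau_{X_i}$.
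\item For each $i$, we add a cross $Q_i$, whose input is the first output of $\Gamma_i$. Its side wires go to $\tau_{Y_i}$ and $\tau_{\neg Y_i}$, and its output is loose.
\end{itemize}
Every terminal has at least two literal wires of selectors, and it is safe with any one adjacent port. It is refutable for the same reason as the vertex $s$ of a gate.

The graph $G$ is connected and is computed in polynomial time. All its degrees are $2$ or $3$. It is bipartite: one side consists of the ports and of the vertices $x$ and $y$ of all the squares. Finally, it is planar. Each gadget is drawn as in the figures, mirrored if necessary so that the keys are on the left, and the connectors at the terminals follow the edges of the drawing of $F^*$.

\begin{proposition}\label{prop:staller}
If $\Psi$ is false, then $\cH(G)$ is not safe.
\end{proposition}

\begin{proof}
Staller goes through the stages $i=1,\dots,n$, and chooses the value of $X_i$ according to a strategy that falsifies $F$. At the start of stage $i$, the inputs of $\Gamma_i$, if any, are lit.

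To make $X_i$ false, she forces $p'$ in $O_i$. To make it true, she forces $p$ and $x$, and takes $y$. This leaves the edges $\{r',r\}$, $\{r,z\}$, $\{z,a\}$ and $\{a,t\}$. Any reply other than $z$ leaves two intersecting edges of size two and loses. So Dominator takes $z$, and she lights $t$. In both cases, she then forces the key $r'$ and lights the outputs of $\Gamma_i$. By Lemma~\ref{lem:cross}(d), she lights at least one side wire of $Q_i$. She gives $Y_i$ a value whose literal has its wire lit.

After stage $n$, the formula $F$ is false. For each true literal $\lambda$, she owns the port that links $\tau_\lambda$ to its option or cross. She now goes through the selectors with Proposition~\ref{prop:sel}(a). Set $V_j$ to false if she lights all the left literal wires of its selector, and to true otherwise; in the latter case she lights all the right ones. By Lemma~\ref{lem:planar}(iii), some clause of $F^*$ is false, so she gets all the neighbors of its terminal. No forced reply of Dominator is a terminal. Hence, when she takes the last of these neighbors, she threatens both the terminal and the last port of the connector, and she wins.
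\end{proof}

\begin{proposition}\label{prop:dom}
If $\Psi$ is true, then $\cH(G)$ is safe.
\end{proposition}

\begin{proof}
Fix a strategy that gives each $Y_j$ as a function of $X_1,\dots,X_j$ and always satisfies $F$. A \emph{state} is a pair $(i,\beta)$, where $1\le i\le n$ and $\beta$ assigns $X_1,Y_1,\dots,X_{i-1},Y_{i-1}$ in accordance with this strategy, and possibly some of $X_i,\dots,X_n$. Let $H(i,\beta)$ be obtained from $\cH(G)$ by deleting
\begin{itemize}
\item the gates $\Gamma_j$ and the crosses $Q_j$ for $j<i$, with their wires, and the entrance of $\Gamma_i$;
\item the options $O_j$ such that $X_j$ is assigned, with their connectors;
\item the terminals $\tau_\lambda$ such that $\lambda$ is false under $\beta$.
\end{itemize}
Here the edges that belong to the deleted main vertices and connectors disappear, and the deleted vertices are removed from the other edges. In particular $\Gamma_i$ is open, and $H(1,\emptyset)=\cH(G)$. We prove that $H(i,\beta)$ is safe, by induction on the number of variables of $\Psi$ that $\beta$ leaves unassigned.

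\medskip\noindent\textbf{Assume first that $X_i$ is assigned.}
The gate $\Gamma_i$ takes its outputs. Extend $\beta$ to $\beta'$ by giving $Y_i$ the value prescribed by the strategy. The cross $Q_i$ takes its loose output and the side wire of the true literal. The terminal of the false literal takes the other side wire.

If $i<n$, we cover the entrance of $\Gamma_{i+1}$ by $(c_0,x_0)$, $(y_0,z_0)$ and $(a_0,\ell)$. What remains is $H(i+1,\beta')$, which is safe by induction. If $i=n$, choose values of the $V_j$ that satisfy $F^*$. By Proposition~\ref{prop:sel}(b), the selector of $V_j$ can take its outputs, together with its left literal wires if $V_j$ is false and its right ones if $V_j$ is true. Every remaining terminal then takes a wire that corresponds to a true literal of its clause.

\medskip\noindent\textbf{Assume now that $X_i$ is not assigned.}
By Lemma~\ref{lem:refute}, it is enough to answer each first move $v$ that is not refutable. In particular, $v$ is not a terminal.

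\medskip\noindent\emph{Case 1: $v$ belongs to an option $O_j$ or to one of its connectors, and $v\ne r$.}
Dominator answers as follows and assigns $X_j$.
\begin{center}\small
\begin{tabular}{|c|c|l|c|}
\hline
Staller & Dominator & Covering & $X_j$\\ \hline\hline
$p$ & $p'$ & $O_j$ takes $t$ & true\\
a port of $t$ & $p$ & close the square, $(\tau_{\neg X_j},p')$ & true\\
$x$ & $p$ & $\cB(c,z,a,y,t)$, $(\tau_{\neg X_j},p')$ & true\\
$p'$ & $p$ & close the square, $\tau_{X_j}$ takes $t$ & false\\
$r'$ & $r$ & $(c,x)$, $(y,a)$, $\tau_{X_j}$ takes $t$ & false\\ \hline
\end{tabular}
\end{center}
The option, its connectors and the terminal of the false literal are covered. What remains is the hypergraph of the extended state, which is safe by induction.

\medskip\noindent\emph{Case 2: $v$ is the port $r$ of an option $O_j$.}
Dominator takes $r'$, the key of $\Gamma_j$. The gates $\Gamma_i,\dots,\Gamma_{j-1}$ take their outputs. The gate $\Gamma_j$ needs no wire, and each later gate or selector takes one of its inputs (Propositions~\ref{prop:gate}(c) and \ref{prop:sel}(c)). Each remaining option takes its wire $t$, each remaining cross $Q_k$ takes its side wires, and each terminal takes a literal wire of a selector.

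\medskip\noindent\emph{Case 3: $v$ is the vertex $x_1$ of $\Gamma_i$.}
Dominator takes the key of $\Gamma_i$. By Proposition~\ref{prop:gate}(b), this gate is still safe with its outputs. He covers $O_i$ by $(z,r)$, $(c,x)$ and $(y,a)$, and $\tau_{X_i}$ takes $t$. We set $X_i$ to false and conclude as in the case where $X_i$ is assigned.

\medskip\noindent\emph{Case 4: any other move.}
Dominator takes the key of $\Gamma_i$. We distribute the wires as follows. The gate $\Gamma_i$ takes nothing, and each later gate or selector takes its three inputs. Each remaining option takes its wire $t$, and each remaining cross $Q_k$ takes its four wires. Each terminal takes all its literal wires of selectors.

If $v$ lies in a cross $Q_k$, this cross is safe by Lemma~\ref{lem:cross}(b), and nothing has to be changed. If $v$ lies in a gate or a selector, this gadget needs one more wire, which is an output or a literal wire, by Propositions~\ref{prop:gate}(d) and \ref{prop:sel}(d). We withdraw that wire from its other end. Otherwise $v$ hits a wire outside these gadgets, and we withdraw that wire.

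So at most one gadget or terminal loses a wire, it loses only one, and it does not contain $v$. A gate or a selector that loses a wire keeps two inputs, a cross keeps three wires, and a terminal keeps at least one. All of them remain safe, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in {\sc pspace}, since a play has at most $|V(G)|$ moves. By Lemma~\ref{lem:twins} and Propositions~\ref{prop:staller} and \ref{prop:dom}, we have $o(G)=\mathcal D$ if and only if $\Psi$ is true.
\end{proof}

\begin{corollary}
Let $\Delta$ be fixed. If $\Delta\le2$, the outcome of a graph of maximum degree at most $\Delta$ can be computed in polynomial time. If $\Delta\ge3$, recognizing each of the outcomes $\mathcal D$, $\mathcal N$ and $\mathcal S$ is {\sc pspace}-complete, even on planar bipartite graphs of maximum degree at most $\Delta$.
\end{corollary}

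\begin{proof}
By \cite{DGPR}, a disjoint union has outcome $\mathcal D$ if all its components do, $\mathcal N$ if one component has outcome $\mathcal N$ and all the others $\mathcal D$, and $\mathcal S$ otherwise. Cycles and paths of even order have outcome $\mathcal D$, and paths of odd order have outcome $\mathcal N$ \cite{DGPR,BDGLP}. This settles $\Delta\le2$. For $\Delta\ge3$, apply Theorem~\ref{thm:main} and note that $G\cup P_3$ has outcome $\mathcal N$ if $o(G)=\mathcal D$, and $\mathcal S$ otherwise.
\end{proof}

\begin{remark}
The hypergraph $\cH(G)$ has rank $4$ and maximum degree $4$. Our proof therefore also gives the hardness of Maker-Breaker games of rank $4$, due to Galliot \cite{Gal}, with each vertex in at most four edges.
\end{remark}

\section{Conclusion and perspectives}

The Maker-Breaker domination game is {\sc pspace}-complete on graphs that are at the same time planar, bipartite and subcubic. Both degrees in Theorem~\ref{thm:main} are needed, since $2$-regular and $3$-regular graphs always have outcome $\mathcal D$ \cite{BDGLP}.

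All our gadgets rely on $4$-cycles, which is what allows Dominator to leave a move unanswered. We do not know whether the game remains hard on subcubic graphs of large girth. Our graphs also have unbounded treewidth. In view of the algorithm of \cite{BDGLP} for outerplanar graphs, graphs of bounded treewidth are a natural next case.

\begin{thebibliography}{99}\small

\bibitem{BDGLP} G.~Bagan, E.~Duch\^ene, V.~Gledel, T.~Lehtil\"a and A.~Parreau. Partition strategies for the Maker-Breaker domination game. arXiv:2406.15165, 2024.

\bibitem{dBK} M.~de Berg and A.~Khosravi. Optimal binary space partitions for segments in the plane. \emph{Internat. J. Comput. Geom. Appl.} 22:187--205, 2012.

\bibitem{DGPR} E.~Duch\^ene, V.~Gledel, A.~Parreau and G.~Renault. Maker-Breaker domination game. \emph{Discrete Math.} 343:111955, 2020. arXiv:1807.09479.

\bibitem{ES} P.~Erd\H{o}s and J.~L.~Selfridge. On a combinatorial game. \emph{J. Combin. Theory Ser. A} 14:298--301, 1973.

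\bibitem{Gal} F.~Galliot. 4-uniform Maker-Breaker and Maker-Maker games are PSPACE-complete. arXiv:2509.13819, 2025.

\bibitem{GGS} F.~Galliot, S.~Gravier and I.~Sivignon. Maker-Breaker is solved in polynomial time on hypergraphs of rank 3. arXiv:2209.12819, 2022.

\bibitem{HKSS} D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o. \emph{Positional Games}. Birkh\"auser, 2014.

\bibitem{Koe} F.~O.~Koepke. Solving Maker-Breaker games on 5-uniform hypergraphs is PSPACE-complete. arXiv:2502.20271, 2025.

\bibitem{Lic} D.~Lichtenstein. Planar formulae and their uses. \emph{SIAM J. Comput.} 11:329--343, 1982.

\bibitem{MS} B.~Monien and E.~Speckenmeyer. Solving satisfiability in less than $2^n$ steps. \emph{Discrete Appl. Math.} 10:287--295, 1985.

\bibitem{Oij} N.~Oijid. Bounded degree QBF and positional games. arXiv:2411.10093, 2024.

\bibitem{RW} M.~L.~Rahman and T.~Watson. 6-uniform Maker-Breaker game is PSPACE-complete. In \emph{Proc. STACS}, 2021.

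\bibitem{Sch} T.~J.~Schaefer. On the complexity of some two-person perfect-information games. \emph{J. Comput. System Sci.} 16:185--225, 1978.

\bibitem{SM} L.~J.~Stockmeyer and A.~R.~Meyer. Word problems requiring exponential time. In \emph{Proc. STOC}, pages 1--9, 1973.

\end{thebibliography}

\end{document}
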